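\documentclass[11pt]{article}
\usepackage{amsmath,amsfonts,amssymb}

\newtheorem{theorem}{Theorem}[subsection]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{example}[theorem]{Example}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newenvironment{proof}[1][Proof]{\noindent\textbf{#1.} }{\ \rule{0.5em}{0.5em}\medskip}

\newcommand{\g}{\mathfrak{g}}
\newcommand{\so}{\mathfrak{so}}
\newcommand{\spp}{\mathfrak{sp}}
\newcommand{\gl}{\mathfrak{gl}}
\newcommand{\Par}{\mathcal{P}}
\newcommand{\CT}{\mathrm{CT}}

\begin{document}

\title{A $q$-difference operator proof of the stabilization\\ of Lusztig $q$-analogues}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $\g$ be an orthogonal or symplectic Lie algebra of rank $n$, and let $\lambda,\mu$ be partitions. Lecouvey proved that the coefficient of $q^{k}$ in the Lusztig $q$-analogue $K^{\g}_{\lambda,\mu}(q)$ is independent of $n$ once $n\geq 2k+a$, where $a$ is the number of nonzero parts of $\mu$, and that it is then the same in types $B$ and $D$. We give a short proof which uses only Weyl's character formula, the classical Cauchy identities and elementary properties of Schur polynomials.

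Up to an explicit factor, the generating series of the $K^{\g}_{\lambda,\mu}(q)$ is obtained by applying $n$ Hall-Littlewood operators of type $A$ to a fixed product. Only the constant term of this product contributes in low degree, and the theorem follows for all $\mu$ at once. The same argument gives a larger stable range and a product formula for the limits.
\end{abstract}

\section{Introduction}

Let $\g$ be a complex simple Lie algebra with Weyl group $W$, set of positive roots $R^{+}$ and half sum of positive roots $\rho$. Kostant's formula expresses the dimension of a weight space $V^{\g}(\lambda)_{\mu}$ of an irreducible module through the number of decompositions of a weight into positive roots. Recording how many roots are used leads to the polynomials $P_{q}(\beta)$ given by
\[
\prod_{\alpha\in R^{+}}\frac{1}{1-qx^{\alpha}}=\sum_{\beta}P_{q}(\beta)x^{\beta},
\]
and to the Lusztig $q$-analogue of this dimension,
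\begin{equation}\label{defK}
K^{\g}_{\lambda,\mu}(q)=\sum_{w\in W}(-1)^{\ell(w)}P_{q}\bigl(w(\lambda+\rho)-\mu-\rho\bigr)=\sum_{k\geq0}K^{\g,k}_{\lambda,\mu}\,q^{k}.
\end{equation}
Its coefficients are nonnegative \cite{Lus}. They measure the jumps of the Brylinski-Kostant filtration \cite{Bry} and, for $\mu=0$, the multiplicities in the harmonic polynomials on $\g$ \cite{Hes}. For $\gl_{n}$ one obtains the Kostka-Foulkes polynomials. Combinatorial descriptions in other classical types can be found in \cite{CKL,GILL,LL}.

\bigskip

Two fixed partitions $\lambda,\mu$ are dominant weights of $\so_{2n+1}$, $\spp_{2n}$ and $\so_{2n}$ for all large $n$, and $K^{\g}_{\lambda,\mu}(q)$ varies with $n$. Write $d(\mu)$ for the number of nonzero parts of $\mu$. Lecouvey \cite[Theorem 4.3.1]{Lec} showed that $K^{\g,k}_{\lambda,\mu}$ is constant in the range
\[
n\geq 2k+d(\mu),
\]
with the same value for the two orthogonal series. Earlier stability results related to the weight zero are due to Hanlon \cite{Han}.

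The proof in \cite{Lec}, which is the only one we know, has two stages. The case $\mu=\emptyset$ is deduced from the theorems of Kostant \cite{Kos} and Hesselink \cite{Hes} on harmonic polynomials, from Littlewood's decomposition and branching rules \cite{Lit}, and from the universal characters of Koike and Terada \cite{KT}. The general case is then reduced to it by the Morris-type recurrence formulas of \cite{Lec2} and the stability of tensor product multiplicities.

We give a proof which needs none of these results (Theorem \ref{main}). It also shows that the stable value is reached as soon as
\[
2k+d(\lambda)+d(\mu)<2n+c,
\]
where $c=1,2,0$ in types $B,C,D$ respectively. For fixed $\lambda,\mu$ and large $k$, this roughly halves the rank required.

The argument runs as follows. By the Cauchy identity, the series $\sum_{\lambda}K^{\g}_{\lambda,\mu}(q)s_{\lambda}(z)$ is the constant term of a product in $x_{1},\dots,x_{n}$. Eliminating these variables one at a time gives
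\[
\sum_{\lambda}K^{\g}_{\lambda,\mu}(q)s_{\lambda}(z)=\Phi\cdot H_{\mu_{1}}\cdots H_{\mu_{n}}(E),
\]
where the products $\Phi$ and $E$ do not depend on $n$, and the $H_{r}$ are simple $q$-difference operators. Raising the rank thus inserts one more factor $H_{0}$. This operator fixes $1$, and on every other term $q^{k}s_{\lambda}$ it raises $2k+d(\lambda)-\lambda_{1}$ by at least $2$. Hence $E$ can be replaced by its constant term $1$ in low degree. That removes the dependence on $n$, and also the difference between types $B$ and $D$, which lies only in $E$.

The $H_{r}$ are Jing's Hall-Littlewood operators \cite{Jing}, in the $q$-difference form studied by Di Francesco and Kedem \cite{DK}. Removing the first coordinate is also the idea behind the recurrences of \cite{Lec2}, of which Proposition \ref{rec} is a generating series counterpart. Creation operators for universal characters appear in \cite{SZ}. Cauchy kernels are paired with the Koornwinder weight in \cite[Section 7]{Rai}, and a dual Cauchy identity is applied to Lusztig $q$-analogues in \cite{GILL}. What we add is the reduction to the type $A$ operators and the estimate of Lemma \ref{step}.

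\bigskip

Section 2 fixes the notation and states the classical facts we use. The formula for the generating series is established in Section 3, and the stabilization theorem in Section 4. Section 5, which is not needed for the proof, describes the limits.

\section{Background}

\subsection{Notation for the types $B$, $C$ and $D$}

We denote by $\Par_{n}$ the set of partitions with at most $n$ nonzero parts, by $|\lambda|$ the sum of the parts of $\lambda$, and by $\lambda'$ its conjugate.

From now on $\g$ is $\so_{2n+1}$, $\spp_{2n}$ or $\so_{2n}$, of type $B$, $C$ or $D$ respectively. The positive roots are the $\varepsilon_{i}\pm\varepsilon_{j}$ with $1\leq i<j\leq n$, together with the $\varepsilon_{i}$ in type $B$ and the $2\varepsilon_{i}$ in type $C$. The group $W$ consists of the signed permutations, with an even number of sign changes in type $D$. We set
\[
(c,\eta)=(1,0)\text{ in type }B,\qquad (c,\eta)=(2,1)\text{ in type }C,\qquad (c,\eta)=(0,0)\text{ in type }D.
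\]
Then $\rho_{i}=n-i+c/2$.

Write $x^{\beta}=x_{1}^{\beta_{1}}\cdots x_{n}^{\beta_{n}}$, and let $s^{\g}_{\lambda}(x)$ be the character of $V^{\g}(\lambda)$. Let $Y_{n}$ be the set $\{x_{1}^{\pm1},\dots,x_{n}^{\pm1}\}$, with the element $1$ added in type $B$. Statements about Lusztig $q$-analogues are made for $n\geq2$, but the sets $R^{+}$ and $Y_{n}$ will be used for every $n\geq0$.

\subsection{Lusztig $q$-analogues as constant terms}

All our series are power series in $q$ and in auxiliary variables $z_{j}$, whose coefficients are Laurent polynomials in the $x_{i}$. The symbol $\CT$ denotes the constant term in the $x_{i}$, taken coefficientwise. Put
\[
\Delta_{n}=\prod_{\alpha\in R^{+}}\frac{1-x^{\alpha}}{1-qx^{\alpha}}.
\]
Weyl's character formula reads $s^{\g}_{\lambda}(x^{-1})\prod_{\alpha\in R^{+}}(1-x^{\alpha})=\sum_{w\in W}(-1)^{\ell(w)}x^{\rho-w(\lambda+\rho)}$. So (\ref{defK}) is equivalent to
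\begin{equation}\label{ct}
K^{\g}_{\lambda,\mu}(q)=\CT\bigl[x^{\mu}\,\Delta_{n}\,s^{\g}_{\lambda}(x^{-1})\bigr].
\end{equation}

\subsection{Schur polynomials and the Cauchy identity}

Fix $m\geq1$ and variables $z=(z_{1},\dots,z_{m})$. Let $\widehat{z}_{i}$ be this list with $z_{i}$ omitted. For $\beta\in\mathbb{N}^{m}$ set
\[
s_{\beta}=\frac{\det\bigl(z_{i}^{\beta_{j}+m-j}\bigr)}{\prod_{i<j}(z_{i}-z_{j})},\qquad\text{and put}\qquad A_{i}=\prod_{j\neq i}\frac{z_{i}}{z_{i}-z_{j}}.
\]
When $\beta$ is a partition, $s_{\beta}$ is the Schur polynomial. We need three standard facts (see \cite[Chapter I]{Mac}).

\medskip

\noindent(S1) Let $r\geq0$ and $\nu\in\Par_{m-1}$. Expanding the determinant along its first column gives
\begin{equation}\label{laplace}
s_{(r,\nu)}=\sum_{i=1}^{m}A_{i}\,z_{i}^{r}\,s_{\nu}(\widehat{z}_{i}).
\end{equation}
Sorting the columns shows that $s_{(r,\nu)}$ is $0$ or $\pm s_{\kappa}$, with $\kappa=(\nu_{1}-1,\dots,\nu_{p}-1,r+p,\nu_{p+1},\dots)$. Here $p\leq d(\nu)$ is the number of indices $i$ such that $\nu_{i}-i>r$. Therefore, if $r+|\nu|>0$,
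\begin{equation}\label{sort}
d(\kappa)=d(\nu)+1\qquad\text{and}\qquad\kappa_{1}=\max(r,\nu_{1}-1).
\end{equation}

\noindent(S2) For $\lambda\in\Par_{m}$ and any $i$, we have $s_{\lambda}=\sum_{\nu\prec\lambda}z_{i}^{|\lambda|-|\nu|}s_{\nu}(\widehat{z}_{i})$. The notation $\nu\prec\lambda$ means that $\nu\in\Par_{m-1}$ and $\lambda_{1}\geq\nu_{1}\geq\lambda_{2}\geq\dots\geq\nu_{m-1}\geq\lambda_{m}$.

\medskip

\noindent(S3) The monomial symmetric polynomial indexed by $\nu$ is a linear combination of the $s_{\lambda}$ such that $|\lambda|=|\nu|$ and $\lambda$ is dominated by $\nu$. These partitions satisfy $\lambda_{1}\leq\nu_{1}$ and $d(\lambda)\geq d(\nu)$.

\medskip

Finally, set
\[
\Omega_{n}=\prod_{j=1}^{m}\prod_{y\in Y_{n}}\frac{1}{1-z_{j}y}\qquad\text{and}\qquad\Theta_{0}=\prod_{i<j}(1-z_{i}z_{j})\prod_{i}(1-z_{i}^{2})^{1-\eta}.
\]
The following consequence of Weyl's formula and Cauchy's determinant is classical (see \cite[Chapter VII]{Wey}, \cite{Lit} or \cite{KT}).

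\begin{proposition}[Cauchy identity]\label{cauchy}
Suppose $m\leq n$, with $m<n$ in type $D$. Then
\[
\sum_{\lambda\in\Par_{m}}s^{\g}_{\lambda}(x)\,s_{\lambda}(z)=\Theta_{0}\,\Omega_{n}.
\]
\end{proposition}

\noindent\textbf{Remark:} In type $D$ with $m=n$, the character attached to a partition with $n$ nonzero parts has to be replaced by a sum of two characters. Lemma \ref{full} will deal with these partitions directly.

\section{Generating series}

\subsection{The operators $H_{r}$}

Let $T_{i}$ be the substitution $z_{i}\mapsto qz_{i}$. For $r\geq0$ define
\[
H_{r}=\sum_{i=1}^{m}A_{i}\,z_{i}^{r}\,T_{i}.
\]
By (S2) and (\ref{laplace}), we have for every $\lambda\in\Par_{m}$
\begin{equation}\label{action}
H_{r}(s_{\lambda})=\sum_{\nu\prec\lambda}q^{j}\,s_{(r+j,\nu)},\qquad\text{where } j=|\lambda|-|\nu|.
\end{equation}
Thus $H_{r}$ acts $\mathbb{Z}[[q]]$-linearly on the symmetric series in $\mathbb{Z}[[q,z]]$, it is homogeneous of degree $r$ in $z$, and $H_{0}(1)=1$.

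\subsection{A recurrence formula}

For $n\geq0$ and $\mu\in\Par_{n}$, consider the symmetric series
\[
G^{(n)}_{\mu}=\CT\bigl[x^{\mu}\Delta_{n}\Omega_{n}\bigr].
\]
It is defined even when $n<m$, which will allow us to descend to rank $0$. We also introduce
\[
\Theta=\prod_{p\geq0}\Bigl(\prod_{i<j}(1-q^{p}z_{i}z_{j})\prod_{i}(1-q^{2p+\eta}z_{i}^{2})\Bigr).
\]
This product is invertible in $\mathbb{Z}[[q,z]]$, and by telescoping
\begin{equation}\label{shift}
\frac{T_{i}\Theta}{\Theta}=\frac{1}{1-q^{\eta}z_{i}^{2}}\prod_{j\neq i}\frac{1}{1-z_{i}z_{j}}.
\end{equation}

\begin{proposition}\label{rec}
Let $n\geq1$, $\mu\in\Par_{n}$ and $\mu^{\flat}=(\mu_{2},\dots,\mu_{n})$. Then
\[
\Theta\,G^{(n)}_{\mu}=H_{\mu_{1}}\bigl(\Theta\,G^{(n-1)}_{\mu^{\flat}}\bigr).
\]
\end{proposition}

\begin{proof}
Put $t=x_{1}$, and write $Y_{n-1}$, $\Delta_{n-1}$ and $\Omega_{n-1}$ in the variables $x_{2},\dots,x_{n}$. The monomials $x^{\alpha}$, $\alpha\in R^{+}$, which involve $t$ are the $ty$ with $y\in Y_{n-1}$, together with $t^{2}$ in type $C$. Hence
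\[
x^{\mu}\Delta_{n}\Omega_{n}=x_{2}^{\mu_{2}}\cdots x_{n}^{\mu_{n}}\,\Delta_{n-1}\cdot\phi(t)\prod_{j=1}^{m}\frac{1}{1-z_{j}/t},
\]
where
\[
\phi(t)=t^{\mu_{1}}\Biggl[\Bigl(\frac{1-t^{2}}{1-qt^{2}}\Bigr)^{\eta}\prod_{j=1}^{m}\frac{1}{1-tz_{j}}\Biggr]\Biggl[\Omega_{n-1}\prod_{y\in Y_{n-1}}\frac{1-ty}{1-qty}\Biggr].
\]
For $r\geq0$, the constant term in $t$ of $t^{r}\prod_{j}(1-z_{j}/t)^{-1}$ is $s_{(r)}$, which equals $\sum_{i}A_{i}z_{i}^{r}$ by (\ref{laplace}). Since $\phi$ contains no negative power of $t$, the constant term in $t$ of $\phi(t)\prod_{j}(1-z_{j}/t)^{-1}$ is therefore $\sum_{i}A_{i}\phi(z_{i})$.

At $t=z_{i}$, the first bracket is $T_{i}\Theta/\Theta$ by (\ref{shift}), and the second is $T_{i}\Omega_{n-1}$. Taking the constant term in $x_{2},\dots,x_{n}$, we get
\[
G^{(n)}_{\mu}=\sum_{i=1}^{m}A_{i}\,z_{i}^{\mu_{1}}\,\frac{T_{i}\Theta}{\Theta}\,T_{i}G^{(n-1)}_{\mu^{\flat}},
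\]
as required.
\end{proof}

In rank $0$ we have $G^{(0)}_{\emptyset}=\Omega_{0}$, which is $\prod_{i}(1-z_{i})^{-1}$ in type $B$ and $1$ in the other types. Set
\[
E=\Theta\,\Omega_{0}\qquad\text{and}\qquad\Phi=\frac{\Theta_{0}}{\Theta}=\prod_{p\geq1}\Bigl(\prod_{i<j}\frac{1}{1-q^{p}z_{i}z_{j}}\prod_{i}\frac{1}{1-q^{2p-\eta}z_{i}^{2}}\Bigr).
\]

\begin{corollary}\label{exact}
Suppose $m\leq n$, with $m<n$ in type $D$. For every $\mu\in\Par_{n}$,
\[
\sum_{\lambda\in\Par_{m}}K^{\g}_{\lambda,\mu}(q)\,s_{\lambda}=\Phi\cdot H_{\mu_{1}}\cdots H_{\mu_{n}}(E).
\]
\end{corollary}

\begin{proof}
The series $\Omega_{n}$ is invariant under $x\mapsto x^{-1}$. So the left-hand side is $\Theta_{0}G^{(n)}_{\mu}$, by (\ref{ct}) and Proposition \ref{cauchy}. Now apply Proposition \ref{rec} $n$ times.
\end{proof}

\begin{example}
For $m=1$, the operator $H_{0}$ is just $z\mapsto qz$. In type $C$ the corollary gives $\sum_{l}K^{\spp_{2n}}_{(l),\emptyset}(q)z^{l}=\prod_{p=1}^{n}(1-q^{2p-1}z^{2})^{-1}$, and the stabilization is visible.
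\end{example}

\section{Stabilization of the coefficients $K^{\g,k}_{\lambda,\mu}$}

\subsection{Two valuations}

A symmetric series $f\in\mathbb{Z}[[q,z]]$ which vanishes at $z=0$ has a unique expansion on the terms $q^{k}s_{\lambda}$ with $\lambda\in\Par_{m}$, $\lambda\neq\emptyset$. Taking infima over the terms which occur in $f$, we define
\[
u(f)=\inf\bigl(2k+d(\lambda)\bigr)\qquad\text{and}\qquad v(f)=\inf\bigl(2k+d(\lambda)-\lambda_{1}\bigr).
\]
Since $\lambda_{1}\geq1$, we have $u(f)\geq v(f)+1$.

\begin{lemma}\label{step}
If $f$ vanishes at $z=0$, then so does $H_{r}f$ for every $r\geq0$, and
\[
u(H_{r}f)\geq u(f)+1,\qquad v(H_{0}f)\geq v(f)+2.
\]
\end{lemma}

\begin{proof}
It suffices to take $f=s_{\lambda}$ with $\lambda\neq\emptyset$. Consider a nonzero term $q^{j}s_{(r+j,\nu)}=\pm q^{j}s_{\kappa}$ of (\ref{action}). We have $|\kappa|=r+|\lambda|>0$, so (\ref{sort}) gives $d(\kappa)=d(\nu)+1$ and $\kappa_{1}=\max(r+j,\nu_{1}-1)$.

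If $j=0$, then $\nu=\lambda$. Thus $d(\kappa)=d(\lambda)+1$, and $\kappa_{1}=\lambda_{1}-1$ when $r=0$.

If $j\geq1$, the factor $q^{j}$ adds at least $2$ to both valuations. The relation $\nu\prec\lambda$ implies $d(\nu)\geq d(\lambda)-1$, $\nu_{1}\leq\lambda_{1}$ and $j\leq\lambda_{1}$. Thus $d(\kappa)\geq d(\lambda)$, and $\kappa_{1}\leq\lambda_{1}$ when $r=0$.

In both cases the two inequalities follow.
\end{proof}

\begin{lemma}\label{start}
The series $E-1$ vanishes at $z=0$, and $v(E-1)\geq c-1$.
\end{lemma}

\begin{proof}
The factors of $E$ which do not involve $q$ are the $1-z_{i}z_{j}$ with $i<j$ and, for each $i$, one polynomial in $z_{i}$ of degree $2-c$. This polynomial is $1+z_{i}$, $1$ or $1-z_{i}^{2}$ in type $B$, $C$ or $D$. Every other factor has the form $1-q^{p}z_{i}z_{j}$ with $p\geq1$ and $i\leq j$.

Expand the product, and take a monomial of degree $k$ in $q$ which involves exactly $d\geq1$ of the variables $z_{i}$. The three kinds of factors contribute at most $d-1$, $2-c$ and $2k$ to the exponent of any one variable. The largest exponent $e$ therefore satisfies $2k+d-e\geq c-1$. By (S3), this bound passes from monomials to Schur polynomials.
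\end{proof}

\subsection{The stabilization theorem}

\begin{proposition}\label{cong}
Suppose $m\leq n$, with $m<n$ in type $D$. Let $\mu\in\Par_{n}$ and $a=d(\mu)$. If $2k+m+a<2n+c$, then
\begin{equation}\label{congr}
\sum_{\lambda\in\Par_{m}}K^{\g}_{\lambda,\mu}(q)\,s_{\lambda}\equiv\Phi\cdot H_{\mu_{1}}\cdots H_{\mu_{a}}(1)\pmod{q^{k+1}}.
\end{equation}
\end{proposition}

\begin{proof}
By Corollary \ref{exact} and the equality $H_{0}(1)=1$, the two sides differ by $\Phi\cdot H_{\mu_{1}}\cdots H_{\mu_{a}}(f)$, where $f=H_{0}^{n-a}(E-1)$. Lemmas \ref{step} and \ref{start} give $v(f)\geq2(n-a)+c-1$, whence $u(f)\geq2(n-a)+c$. Applying Lemma \ref{step} another $a$ times, we obtain
\[
u\bigl(H_{\mu_{1}}\cdots H_{\mu_{a}}(f)\bigr)\geq2n+c-a>2k+m.
\]
All the partitions involved have at most $m$ nonzero parts, so $H_{\mu_{1}}\cdots H_{\mu_{a}}(f)$ is divisible by $q^{k+1}$.
\end{proof}

The right-hand side of (\ref{congr}) does not involve $n$, and it depends on the type only through $\eta$. It remains to treat the partitions left out in type $D$.

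\begin{lemma}\label{full}
Let $\lambda,\mu\in\Par_{n}$ with $\lambda_{n}>0$, and suppose $n\geq2k+d(\mu)$. Then $K^{\so_{2n},k}_{\lambda,\mu}=K^{\so_{2n+1},k}_{\lambda,\mu}$.
\end{lemma}

\begin{proof}
In either type, the coefficient is the sum of $(-1)^{\ell(w)}$ over the pairs $(w,M)$, where $w\in W$ and $M$ is a multiset of $k$ positive roots such that
\begin{equation}\label{pair}
w(\lambda+\rho)=\mu+\rho+\sum_{\alpha\in M}\alpha.
\end{equation}
Put $a=d(\mu)$ and $\|\beta\|=|\beta_{a+1}|+\dots+|\beta_{n}|$. The coordinates of $\lambda+\rho$ are positive and decreasing, so for such a pair
\begin{equation}\label{chain}
\|\rho\|+\|\lambda\|\leq\|w(\lambda+\rho)\|\leq\|\rho\|+\sum_{\alpha\in M}\|\alpha\|\leq\|\rho\|+2k.
\end{equation}
Since $\|\lambda\|\geq n-a\geq2k$, equality holds throughout. Hence each root of $M$ is some $\varepsilon_{i}\pm\varepsilon_{j}$ with $a<i<j$, and no cancellation occurs in any coordinate of the right-hand side of (\ref{pair}).

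If $M$ contained a root $\varepsilon_{i}-\varepsilon_{j}$, we would thus have $\rho_{j}=0$, that is, type $D$ and $j=n$. The vector (\ref{pair}) would then have exactly one negative coordinate. This is impossible, because $w$ changes an even number of signs.

So $M$ consists of roots $\varepsilon_{i}+\varepsilon_{j}$, and consequently $w$ changes no sign. The vectors $\rho$ of types $B$ and $D$ differ by $(\frac12,\dots,\frac12)$, which is fixed by all permutations. The same pairs $(w,M)$ therefore occur in the two types, with the same signs.
\end{proof}

\begin{theorem}\label{main}
For all partitions $\lambda,\mu$ and all $k\geq0$, there are integers $K^{\so,k}_{\lambda,\mu}$ and $K^{\spp,k}_{\lambda,\mu}$ with the following property. Let $\g$ have rank $n$, with $\lambda,\mu\in\Par_{n}$, and assume that
\[
\mathrm{(i)}\ \ n\geq2k+d(\mu)\qquad\text{or}\qquad\mathrm{(ii)}\ \ 2k+d(\lambda)+d(\mu)<2n+c.
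\]
Then $K^{\g,k}_{\lambda,\mu}=K^{\so,k}_{\lambda,\mu}$ for $\g=\so_{2n+1}$ and for $\g=\so_{2n}$, and $K^{\g,k}_{\lambda,\mu}=K^{\spp,k}_{\lambda,\mu}$ for $\g=\spp_{2n}$.
\end{theorem}

\begin{proof}
We may assume $\lambda\neq\emptyset$, since $K^{\g}_{\emptyset,\mu}(q)=\delta_{\mu,\emptyset}$. Take $m=d(\lambda)$. Define $K^{\so,k}_{\lambda,\mu}$ and $K^{\spp,k}_{\lambda,\mu}$ as the coefficients of $q^{k}s_{\lambda}$ in the right-hand side of (\ref{congr}), for $\eta=0$ and $\eta=1$ respectively.

If the type is $B$ or $C$, or if $m<n$, then (i) implies (ii), and Proposition \ref{cong} gives the result. In type $D$ with $m=n$, condition (ii) implies (i), and Lemma \ref{full} brings us back to type $B$.
\end{proof}

\noindent\textbf{Remarks:}

\noindent(a) Case (i) is Lecouvey's theorem. The inequalities (\ref{chain}) hold for every $\lambda\in\Par_{n}$ in the three types, and show that $K^{\g,k}_{\lambda,\mu}=0$ when $d(\lambda)>2k+d(\mu)$. So case (i) remains true if one sets $K^{\g}_{\lambda,\mu}(q)=0$ for $d(\lambda)>n$.

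\noindent(b) In the orthogonal types, the strict inequality in (ii) cannot be replaced by a weak one. Indeed $K^{\so_{2n+1}}_{(1),\emptyset}(q)=q^{n}$ differs from its limit in degree $n$. For $n\geq4$, the polynomial $K^{\so_{2n}}_{(1,1),\emptyset}(q)=q+q^{3}+\dots+q^{2n-3}+q^{n-1}$ differs from its limit in degree $n-1$.

\subsection{Consequence for the Brylinski-Kostant filtration}

Let $e\in\g$ be the sum of the Chevalley generators attached to the simple roots. Denote by $J^{k}$ the kernel of $e^{k+1}$ on $V^{\g}(\lambda)_{\mu}$. For dominant $\mu$, one has $\dim J^{k}=\sum_{j\leq k}K^{\g,j}_{\lambda,\mu}$ \cite{Bry,JLZ}. Conditions (i) and (ii) are preserved when $k$ decreases, so we obtain the statement below. Under condition (i) it is due to Lecouvey \cite{Lec}.

\begin{corollary}
Under either hypothesis of Theorem \ref{main}, the dimension of $J^{k}$ is $\sum_{j\leq k}K^{\so,j}_{\lambda,\mu}$ in types $B$ and $D$, and $\sum_{j\leq k}K^{\spp,j}_{\lambda,\mu}$ in type $C$.
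\end{corollary}

\section{The limit series}

\subsection{A product formula}

For $X\in\{\so,\spp\}$, let $K^{X}_{\lambda,\mu}(q)=\sum_{k\geq0}K^{X,k}_{\lambda,\mu}q^{k}$ be the limit series introduced in \cite{Lec}. Formula (\ref{action}) is the Schur expansion of Jing's operator, restricted to $m$ variables (see \cite[Section 2.3]{LW}). By Jing's theorem \cite{Jing}, for $a=d(\mu)$ we have
\[
H_{\mu_{1}}\cdots H_{\mu_{a}}(1)=Q'_{\mu}=\sum_{\nu}K^{\gl}_{\nu,\mu}(q)\,s_{\nu},
\]
where the $K^{\gl}_{\nu,\mu}(q)$ are the Kostka-Foulkes polynomials.

\begin{corollary}\label{product}
Let $\eta=0$ for $X=\so$ and $\eta=1$ for $X=\spp$. For every partition $\mu$ and every $m\geq1$,
\[
\sum_{\lambda\in\Par_{m}}K^{X}_{\lambda,\mu}(q)\,s_{\lambda}=Q'_{\mu}\,\prod_{p\geq1}\Bigl(\prod_{i<j}\frac{1}{1-q^{p}z_{i}z_{j}}\prod_{i}\frac{1}{1-q^{2p-\eta}z_{i}^{2}}\Bigr).
\]
Consequently, if $c^{\lambda}_{\nu,\gamma}$ denotes the Littlewood-Richardson coefficient,
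\[
K^{X}_{\lambda,\mu}(q)=\sum_{\nu,\gamma}c^{\lambda}_{\nu,\gamma}\,K^{\gl}_{\nu,\mu}(q)\,K^{X}_{\gamma,\emptyset}(q).
\]
\end{corollary}

\begin{proof}
Let $n$ tend to infinity in (\ref{congr}) to get the first identity. Its case $\mu=\emptyset$ gives $\Phi=\sum_{\gamma}K^{X}_{\gamma,\emptyset}(q)s_{\gamma}$. The second identity follows by expanding $Q'_{\mu}\Phi$ in $m\geq d(\lambda)$ variables.
\end{proof}

\noindent\textbf{Remarks:}

\noindent(a) For $\mu=\emptyset$, other expressions of these series are given in \cite{Lec,LL}. The case $m=1$ of Corollary \ref{product} is the formula of \cite{Lec} for row partitions.

\noindent(b) In infinitely many variables, the involution $s_{\lambda}\mapsto s_{\lambda'}$ exchanges $\prod_{i<j}(1-q^{p}z_{i}z_{j})^{-1}$ and $\prod_{i\leq j}(1-q^{p}z_{i}z_{j})^{-1}$ \cite[I.5, Example 5]{Mac}. It therefore exchanges the orthogonal and symplectic products $\Phi$. This recovers the duality $K^{\so}_{\lambda,\emptyset}(q)=K^{\spp}_{\lambda',\emptyset}(q)$ of \cite{Lec}.

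\end{document}
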